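\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\title[The Implicit Cross Curvature Flow]
      {Long-Time Existence of the Implicit Cross Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a backward Euler scheme for cross curvature flow on a closed
$3$-manifold can be continued forever, with time steps of any size, within the
class of negatively curved metrics. No pinching is assumed. The initial metric
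need only be connected to a hyperbolic metric through negatively curved metrics,
as it must be if the Chow--Hamilton conjecture holds. The main ingredient is a
two-sided curvature estimate for each step that requires no lower bound on the
initial curvature. We also show that if such initial data have curvature at most
$-1$ and volume entropy sufficiently near $2$, then after two small steps the
smooth flow converges to a hyperbolic metric.
\end{abstract}

\maketitle

Perelman's proof of geometrization shows that a closed $3$-manifold of negative
sectional curvature carries a hyperbolic metric. It does not deform the given
metric through metrics of negative curvature. Chow and Hamilton introduced the
cross curvature flow (\textsc{xcf}) for that purpose \cite{HaCh}. If
$P=\Rc-\frac12Rg$ is the Einstein tensor and $h=(\det P)P^{-1}$, the flow is
\[
\frac{\partial g}{\partial t}=2h(g).
\]
They conjectured that every negatively curved initial metric gives a negatively
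curved solution that exists for all time and converges, after rescaling, to a
hyperbolic metric.

Buckland established short-time existence \cite{Buck}. Knopf and Young proved the
conjecture for initial data that are $C^{2+\rho}$ close to a hyperbolic metric
\cite{KY}. Andrews, Chen, Fang, and McCoy proved it when the universal cover
embeds isometrically in Minkowski space $\mathbb{R}^{3,1}$, where \textsc{xcf}
becomes Gauss curvature flow \cite{ACFM}. DeBlois, Knopf, and Young obtained
long-time existence for a family of symmetric metrics on a solid torus
\cite{DKY}. Each of these long-time results is either perturbative or confined to
special metrics. For general data, \textsc{xcf} is a fully nonlinear system for
which one lacks both of the estimates that matter: that the curvature stays
bounded, and that it stays bounded away from zero. See the survey
\cite{BIS}.\footnote{The preprint \cite{Liao} claims a proof of the conjecture.
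The proof of its Theorem~4.1 treats the indefinite expression
$\nabla_\ell P^{ik}\nabla_kP^\ell_i$ as nonnegative.}

\bigskip

In this paper, we obtain both estimates after discretizing time. A
\emph{$\tau$-step} from $g_0$ is a negatively curved metric $g$, together with a
map $u$ homotopic to the identity, such that
\[
\frac{g-u^*g_0}{\tau}=2h(g)
\]
and $u$ is harmonic from $h(g)$ to $g_0$. The map accounts for the diffeomorphism
invariance of the flow. If it is a diffeomorphism, then its harmonicity is
automatic, and $u_*g$ solves the ordinary backward Euler equation.

We prove that the sectional curvatures of every $\tau$-step lie between two
negative constants. These depend only on the manifold, on $\tau$, and on bounds
for the injectivity radius, the volume entropy, and the maximum sectional
curvature of $g_0$. (See Theorem~\ref{apriori} below.) Our main result is that a
$\tau$-step exists for every $\tau>0$ and every $g_0$ that can be joined to a
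hyperbolic metric by a path of negatively curved metrics. (See
Theorem~\ref{solve} below.) Any metric for which the Chow--Hamilton conjecture is
true has this property, since the flow supplies the path. It follows that for all
such data, however badly pinched, the discrete flow exists for all time and stays
negatively curved. One can also continue the smooth flow past any singularity
without changing the topology. (See Theorem~\ref{longtime} below.) Finally, we
show that two steps suffice to bring a large class of metrics, with no lower
curvature bound, into the neighborhood found by Knopf and Young. (See
Theorem~\ref{stable} below.)

These results fall short of the Chow--Hamilton conjecture. Our constants
degenerate as $\tau\to0$. For general data, we do not prove that a step is unique,
that $u$ is a diffeomorphism, or that the discrete flow converges.

The proof starts from the observation that the graph of $u$ is a maximal spacelike
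submanifold of a pseudo-Riemannian product, with induced metric $2\tau h(g)$. A
Bochner formula for such graphs, due to Li and Salavessa \cite{LS}, then gives a
differential inequality for $\det P$. The maximum principle alone does not
suffice, because it allows curvature to concentrate along a geodesic. We exclude
this by a global argument. It combines the entropy estimates of Osserman and
Sarnak \cite{OS} and Katok \cite{Katok}, the straightening of simplices of Gromov
and Thurston \cite{Thurston}, and a De Giorgi iteration. Implicit discretization
has been used in K\"ahler geometry, notably in Rubinstein's Ricci iteration
\cite{Rub}. We know of no earlier use of it for \textsc{xcf}.

\bigskip

The paper is arranged as follows. In \S1, we define the scheme and derive the
Bochner formula. In \S2, we collect three integral inequalities valid for all
negatively curved metrics. The \emph{a priori} estimates occupy \S3. We show in
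\S4 that a small step from a hyperbolic metric is unique, and we use this in \S5
to prove existence. Convergence is treated in \S6.

\section{An implicit cross curvature flow}

Let $\M$ be a closed connected $3$-manifold. Let $\N$ denote the space of smooth
metrics of negative sectional curvature on $\M$, and let $\N_0$ be the union of
those components of $\N$ that contain a hyperbolic (constant curvature) metric.
Let $\mathcal{D}$ be the group of diffeomorphisms homotopic to the identity.
Unless otherwise indicated, norms, traces, determinants, covariant derivatives,
and integrals refer to $g$.

For $g\in\N$ and a unit vector $n$, the sectional curvature of $n^\perp$ is
$-P(n,n)$. We write $P_1\ge P_2\ge P_3>0$ for the eigenvalues of $P$. Whenever
$j$ and $k$ are not otherwise specified, they denote the two indices
complementary to $i$. Thus the eigenvalues of $h$ are $h_i=P_jP_k$, and
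$h_1\le h_2\le h_3$. Define
\[
w=\frac{1}{\det P},\qquad \square=P^{ij}\nabla_i\nabla_j,\qquad
|\nabla f|_P^2=P(\nabla f,\nabla f).
\]
Because $\dv P=0$, one has $\square f=\dv(P\nabla f)$. Moreover,
$d\mu_g=w\,d\mu_h$ and $h^{-1}=wP$, so that $\Delta_h=w\square$. It follows, as
noted in \cite{HaCh}, that the identity map $(\M,h)\to(\M,g)$ is harmonic. A map
$u$ defined on $(\M,h)$ is harmonic if and only if $\square u=0$.

Since $h(cg)=c^{-1}h(g)$, dividing $g$ and $g_0$ by $\sqrt{2\tau}$ reduces the
equations for a $\tau$-step to
\begin{equation}\label{step}
g=u^*\gamma+h(g),\qquad \square u=0,
\end{equation}
where $\gamma=g_0/\sqrt{2\tau}$. By a \emph{solution with target} $\gamma\in\N$,
we mean a metric $g\in\N$ and a smooth map $u:\M\to(\M,\gamma)$, homotopic to the
identity, that satisfy \eqref{step}. The group $\mathcal{D}$ acts on solutions by
$(g,u)\mapsto(\varphi^*g,u\circ\varphi)$.

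It is useful to solve \eqref{step} for the curvature. For any pair $(g,u)$ such
that $k=g-u^*\gamma$ is positive definite, set $\Pi=\sqrt{\det k}\,k^{-1}$. Then
$g\in\N$ and $h(g)=k$ if and only if $P=\Pi$. So \eqref{step} is equivalent to the
quasilinear system
\begin{equation}\label{einstein}
\Rc=\Pi-(\tr\Pi)g,\qquad \Pi^{ij}\nabla_i\nabla_ju=0.
\end{equation}
Taking the divergence of $\Pi^{ij}k_{j\ell}=\sqrt{\det k}\,\delta^i_\ell$ gives the
identity
\begin{equation}\label{divergence}
(\nabla_i\Pi^{ij})k_{j\ell}
=-\Pi^{ij}\left(\nabla_ik_{j\ell}-\tfrac12\nabla_\ell k_{ij}\right)
=\gamma(\Pi^{ij}\nabla_i\nabla_ju,\nabla_\ell u).
\end{equation}
In particular, the first equation of \eqref{step} implies the second wherever
$du$ is invertible.

Now let $(g,u)$ be a solution. At any point, choose a $g$-orthonormal eigenbasis
$E_i$ of $P$. By \eqref{step}, there is a $\gamma$-orthonormal basis $F_i$ with
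\[
du(E_i)=\lambda_iF_i,\qquad \lambda_i=\sqrt{1-h_i}\in[0,1).
\]
Let $-\kappa_i$ be the sectional curvature of $\gamma$ on $F_i^\perp$. The next
lemma specializes the computation in \cite{LS}.

\begin{lemma}\label{bochner}
Every solution satisfies
\[
\square\log w\ge\frac12|\nabla\log w|_P^2
+2\sum_i\frac{\kappa_i\lambda_j^2\lambda_k^2}{P_i}-2\sum_i\lambda_i^2 .
\]
\end{lemma}

\begin{proof}
Let $I:(\M,h)\to(\M,g)$ be the identity. The map $(I,u)$ is a harmonic isometric
immersion of $(\M,h)$ into $(\M\times\M,g\oplus(-\gamma))$. So its second
fundamental form $B=(\nabla dI,\nabla du)$ is trace-free. (In this proof, $\nabla$
and $\Delta_h$ use the metric $h$ on the domain.) The vectors $e_i=h_i^{-1/2}E_i$
are $h$-orthonormal, and $\nu_i=h_i^{-1/2}(\lambda_iE_i,F_i)$ are orthonormal
timelike normals. Write $B(e_j,e_k)=\sum_iB^i_{jk}\nu_i$. Then
\[
\nabla dI(e_j,e_k)=\sum_i\lambda_iB^i_{jk}\,dI(e_i).
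\]
Since $w$ is the Jacobian of $I$, we obtain
$e_j(\log w)=\sum_i\lambda_iB^i_{ij}$ and
\[
\Delta_h\log w=\tr(dI^{-1}\Delta_hdI)
-\sum_{i,j,k}\lambda_i\lambda_jB^i_{jk}B^j_{ik}.
\]
The Weitzenb\"ock formula for harmonic maps gives
\[
\tr(dI^{-1}\Delta_hdI)=R(h)-\tr_h\Rc(g)=R(h)+2w\sum_ih_i .
\]
Because $P_i/(h_jh_k)=w$, the Gauss equation gives
\[
R(h)=-6w+2w\sum_i\frac{\kappa_i\lambda_j^2\lambda_k^2}{P_i}
+\sum_{i,j,k}(B^i_{jk})^2 .
\]
It remains to estimate the terms quadratic in $B$. Since $\lambda_i<1$,
\begin{align*}
\sum_{i,j,k}\left((B^i_{jk})^2-\lambda_i\lambda_jB^i_{jk}B^j_{ik}\right)
&\ge\frac12\sum_{i,j,k}\left(\lambda_iB^i_{jk}-\lambda_jB^j_{ik}\right)^2\\
&\ge\sum_j\sum_{i\ne j}\left(\lambda_iB^i_{ij}-\lambda_jB^j_{ii}\right)^2 .
\end{align*}
For each $j$, the two quantities being squared in the last sum add up to
$e_j(\log w)$, because $B$ is trace-free. So that sum is at least
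$\frac12|d\log w|_h^2$. Now divide by $w$.
\end{proof}

Chow and Hamilton showed that $\int(\det P)^{\eta}\,d\mu$ is nondecreasing under
\textsc{xcf} for $0\le\eta\le\frac12$; see the formula in \cite[\S4]{HaCh}. For
$\eta=\frac14$, this survives discretization.

\begin{lemma}\label{monotone}
A $\tau$-step decreases neither $\int(\det P)^{1/4}d\mu$ nor the length of the
closed geodesic in any free homotopy class.
\end{lemma}

\begin{proof}
The second claim holds because $u$ is $1$-Lipschitz. For the first, let
$J=\lambda_1\lambda_2\lambda_3$ and $D=\det P(\gamma)\circ u$. Hadamard's
inequality gives $\kappa_1\kappa_2\kappa_3\ge D$. Multiply Lemma~\ref{bochner} by
$w^{-1/4}$ and integrate by parts. The arithmetic-geometric mean inequality then
yields $\int w^{1/12}D^{1/3}J^{4/3}\le\int w^{-1/4}$. Hence
\[
\int D^{1/4}J\le\left(\int w^{1/12}D^{1/3}J^{4/3}\right)^{3/4}
\left(\int w^{-1/4}\right)^{1/4}\le\int(\det P)^{1/4}.
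\]
Since $u$ is surjective, the left side is at least
$\int(\det P(\gamma))^{1/4}d\mu_\gamma$.
\end{proof}

\section{Negatively curved $3$-manifolds}

In this section, $g\in\N$ is arbitrary. Let $\ent(\gamma)$ denote the volume
entropy of $\gamma$, that is, the exponential growth rate of the volume of balls
in the universal cover $\tilde\M$. The first lemma combines the inequalities of
\cite{OS} and \cite{Katok}. We include a proof because $u^*\gamma$ may be
degenerate.

\begin{lemma}\label{entropy}
If $u:(\M,g)\to(\M,\gamma)$ is smooth and homotopic to the identity, then
\[
\frac23\int\tr\sqrt P\le\ent(\gamma)\int\left(\tfrac13|du|^2\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi_t$ be the geodesic flow of $g$, and let $dv$ be the Liouville
probability measure. For a unit vector $v$, let $\mathcal{R}_v=-R(\cdot,v)v$,
acting on $v^\perp$. Let $j_t(v)$ and $L$ be the area element and the shape
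operator of the distance sphere in $\tilde\M$ at $\exp(tv)$. Then
$(\log j_t)'=\tr L$ and $L'+L^2=\mathcal{R}$. Since
$|\mathcal{R}^{1/2}L^{-1/2}-L^{1/2}|^2\ge0$,
\[
(\log\det L)'=\tr(\mathcal{R}L^{-1})-\tr L\ge2\tr\sqrt{\mathcal{R}}-2\tr L .
\]
The operator $L$ is bounded for $t\ge1$. So there is a constant $C=C(g)$ such that
\[
\log j_t(v)\ge\int_0^t\tr\sqrt{\mathcal{R}_{\phi_rv}}\,dr-C\qquad(t\ge1).
\]

Let $s>\ent(\gamma)$. The map $u$ has a lift $\tilde u$ at bounded distance from
the identity. Therefore $\int_{\tilde\M}e^{-sd_\gamma(\tilde ux,\tilde uy)}d\mu(y)$
is bounded in $x$. In polar coordinates, this implies
\[
\int_1^\infty\int j_t(v)\exp\left(-s\int_0^t|du(\phi_rv)|\,dr\right)dv\,dt<\infty .
\]
By Jensen's inequality and the invariance of $dv$, we must have
\[
\int\tr\sqrt{\mathcal{R}_v}\,dv\le s\int|du(v)|\,dv .
\]
Now $\mathcal{R}_v$ has the same eigenvalues as the restriction of the form $P$ to
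$v^\perp$. Since $\sqrt{P(n,n)}\ge\sqrt P(n,n)$ for unit vectors $n$, we get
$\tr\sqrt{\mathcal{R}_v}\ge\tr\sqrt P-\sqrt P(v,v)$. The lemma follows by
averaging over each unit sphere.
\end{proof}

The next lemma is where the topology of $\M$ enters. Fix a triangulation of $\M$,
and let $n_2$ be its number of $2$-simplices.

\begin{lemma}\label{skeleton}
For every Lipschitz function $\phi\ge0$,
\[
\int\phi\min(P_3,1)\le4\int|\nabla\phi|+8\pi n_2\sup\frac{\phi}{P_3}.
\]
\end{lemma}

\begin{proof}
Order the vertices, and straighten the simplices by iterated geodesic coning
\cite[Chapter~6]{Thurston}. This gives an equivariant map
$\sigma:\tilde\M\to\tilde\M$, which is proper and of degree one. Let
$\tilde\Sigma$ be the image of the $2$-skeleton, and let $\Sigma\subset\M$ be its
projection. A straightened face either has zero area or is a ruled triangle with
geodesic sides and Gauss curvature at most $-P_3$. By the Gauss--Bonnet theorem,
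\begin{equation}\label{faces}
\int_\Sigma P_3\,d\mathcal{H}^2\le\pi n_2 .
\end{equation}

Let $U$ be a component of $\tilde\M\setminus\tilde\Sigma$. The local degrees of the
restrictions of $\sigma$ to the $3$-simplices are constant on $U$ and add up to
one. So $U$ lies in the image of a single simplex and is bounded. Since
$\pi_1\M$ is torsion-free, it permutes the components freely.

Let $r$ be the distance from a point outside $\overline U$. Put $\theta=\Delta r>0$
and $Z=\frac{\theta}{1+\theta}\nabla r$. Because $\nabla^2r\ge0$, the Riccati
equation gives $\partial_r\theta\ge2P_3-\theta^2$. Hence
\[
|Z|\le1,\qquad
\dv Z\ge\frac{2P_3+\theta^3}{(1+\theta)^2}\ge\frac14\min(P_3,1).
\]
The set $U$ has finite perimeter, since $\mathcal{H}^2(\partial U)<\infty$. If
$\partial^*U$ is its reduced boundary, the divergence theorem gives
\[
\frac14\int_U\phi\min(P_3,1)\le\int_U|\nabla\phi|
+\int_{\partial^*U}\phi\,d\mathcal{H}^2 .
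\]
Sum over one component from each orbit. A point lies in the reduced boundary of at
most two components, so the boundary terms total at most
$2\int_\Sigma\phi\,d\mathcal{H}^2$. Now use \eqref{faces}.
\end{proof}

\begin{lemma}\label{total}
If $\inj(g)\ge\iota$, then $\int\tr P\le16\,\iota^{-5}\vol(g)^2$.
\end{lemma}

\begin{proof}
For $r<\iota$, let $a(r)$ be the area of the sphere $S_r$ about a point $x$, with
unit normal $n$ and shape operator $L$. The Gauss curvature of $S_r$ is
$\det L-P(n,n)$. By the second variation formula and the Gauss--Bonnet theorem,
\[
a''(r)=\int_{S_r}(2\det L-\Rc(n,n))=8\pi+\int_{S_r}(\tr P+P(n,n)).
\]
Since $a(0)=a'(0)=0$,
\[
\vol(g)\ge\int_0^\iota\frac{(\iota-r)^2}{2}a''(r)\,dr
\ge\frac{\iota^2}{8}\int_{B(x,\iota/2)}\tr P .
\]
Integrate in $x$, noting that every ball of radius $\iota/2$ has volume at least
$\pi\iota^3/6$.
\end{proof}

\section{A priori estimates}

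Throughout this section, $(g,u)$ is a solution whose target satisfies
\begin{equation}\label{data}
\sec(\gamma)\le-\kappa<0,\qquad\inj(\gamma)\ge\iota>0,\qquad
\ent(\gamma)\le\mathfrak{e}.
\end{equation}
Constants depend only on $\M,\kappa,\iota,\mathfrak{e}$. In negative curvature,
the injectivity radius is half the length of the shortest closed geodesic. So
$\inj(g)\ge\iota$ by Lemma~\ref{monotone}. Write
\[
V=\vol(g),\qquad m(A)=\vol\{w>A\}.
\]
We have $P_1=wh_2h_3$ and $1/P_3=wh_3$, with all $h_i\le1$. Therefore
\begin{equation}\label{pinch}
w\ge1,\qquad 1/w\le P_3\le P_1\le w,
\end{equation}
and our task is to bound $w$ from above.

The difficulty is that the term involving $\kappa_i$ in Lemma~\ref{bochner}
vanishes when $du$ has rank one, in which case $P$ has eigenvalues
$(w,1/w,1/w)$. We first show that when $w$ is large, this is essentially the only
way for that term to be small. Set
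\[
\Omega=\{P_1\ge w/4\},\qquad A_0=\max\{1,(24/\kappa)^3\}.
\]

\begin{lemma}\label{levels}
For all $A\ge A_0$ and $\alpha\ge0$,
\begin{align}
\int_{\{w>A\}}w^\alpha&\le2\int_{\{w>A\}\cap\Omega}w^\alpha,\label{half}\\
\int_{\{w>A\}}|\nabla\log w|_P^2&\le12\,m(A),\label{energy}\\
\int_{\{A<w<eA\}}|\nabla\log w|&\le6\sqrt A\,m(A).\label{bv}
\end{align}
\end{lemma}

\begin{proof}
Outside $\Omega$, we have $h_2h_3<\frac14$ and hence $h_1\le h_2<\frac12$. There,
\[
\frac{\lambda_1^2\lambda_2^2}{P_3}\ge\frac1{4P_3}\ge\frac{w^{1/3}}{4}.
\]
So on $\{w\ge A_0\}$, Lemma~\ref{bochner} gives
\[
\square\log w\ge\tfrac12|\nabla\log w|_P^2+6-12\cdot\mathbf{1}_\Omega .
\]
Multiply by $f(w)$, where $f$ is Lipschitz, nondecreasing, and zero on $(0,A]$.
Since $\int f(w)\square\log w\le0$,
\[
\frac12\int f(w)|\nabla\log w|_P^2+6\int f(w)\le12\int_\Omega f(w).
\]
Letting $f(w)$ increase to $w^\alpha\mathbf{1}_{\{w>A\}}$ proves \eqref{half} and
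\eqref{energy}. By \eqref{pinch}, $|\nabla\log w|^2\le w|\nabla\log w|_P^2$. So
\eqref{bv} follows from \eqref{energy} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{volume}
One has $V\le C$ and $\int w\le C$.
\end{lemma}

\begin{proof}
Lemma~\ref{entropy} gives $\int\sqrt{P_1}\le\frac32\mathfrak{e}V$. By \eqref{half}
with $\alpha=\frac12$,
\[
\int\sqrt w\le\sqrt{A_0}\,V+4\int\sqrt{P_1}\le C_1V,\qquad
C_1=\sqrt{A_0}+6\mathfrak{e}.
\]
Let $A_1=4C_1^2$, so that $m(A_1)\le V/2$. For $A\ge A_1$, apply
Lemma~\ref{skeleton} to the function $\phi$ that equals $1$ where $w\le A$, equals
$0$ where $w\ge eA$, and is affine in $\log w$ in between. By \eqref{pinch} and
\eqref{bv},
\[
\frac{V}{2A_1}\le24\sqrt A\,m(A)+8\pi en_2A .
\]
On the other hand,
\[
\int_0^\infty\sqrt A\,m(A)\,\frac{dA}{A}=2\int\sqrt w\le2C_1V .
\]
So if $\log(A_2/A_1)=192A_1C_1$, there is some $A\in[A_1,A_2]$ for which
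$\sqrt A\,m(A)\le V/(96A_1)$. This choice gives $V\le32\pi en_2A_1A_2$.

Finally, \eqref{half} with $\alpha=1$ gives $\int w\le A_0V+8\int P_1$, which is
bounded by Lemma~\ref{total}.
\end{proof}

We now pass from this integral bound to a pointwise one. The isoperimetric
inequality in dimension three is too weak for this purpose. We use instead the
fact that $P$ is divergence-free, which forces any concentration of $P$ to extend
for a definite length.

\begin{lemma}\label{degiorgi}
There is $\varepsilon_0>0$ such that if $A\ge A_0$ and
$A\,m(A)\le\varepsilon_0$, then $w\le eA$ everywhere.
\end{lemma}

\begin{proof}
For $n\ge0$, let $a_n=A\exp(1-2^{-n})$ and $m_n=m(a_n)$. Fix $n$. Let $\phi$ equal
$0$ where $w\le a_n$, equal $1$ where $w\ge a_{n+1}$, and be affine in $\log w$ in
between. Set $\psi=\phi\,w^{-1}\tr P$, so that $0\le\psi\le3\phi$. By
\eqref{pinch},
\[
|P\nabla(\phi/w)|\le2^{n+2}|\nabla\log w|_P\,\mathbf{1}_{\{w>a_n\}} .
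\]
Thus Lemma~\ref{levels} gives
\begin{equation}\label{three}
\int|\nabla\phi|\le C2^n\sqrt A\,m_n,\qquad
\int|P\nabla(\phi/w)|\le C2^nm_n,\qquad
\int\psi\phi\ge\frac{m_{n+1}}8 .
\end{equation}

We first claim that for all $x\in\M$ and $0<r\le\iota/2$,
\begin{equation}\label{linear}
\int_{B(x,r)}\psi\le C2^nr\,m_n .
\end{equation}
The proof is that of the monotonicity formula for one-dimensional varifolds. Let
$d=d(x,\cdot)$. Define $Z=\min\{d/r,\,1,\,2-2d/\iota\}\nabla d$ on $B(x,\iota)$,
and $Z=0$ elsewhere. By Hessian comparison, $\nabla Z\ge g/r$ on $B(x,r)$, and
$\nabla Z\ge-2g/\iota$ almost everywhere. Integrating $\dv(\phi w^{-1}PZ)$ and
using $\dv P=0$, we find
\[
\frac1r\int_{B(x,r)}\psi\le\frac2\iota\int\psi+\int|P\nabla(\phi/w)| .
\]
This proves \eqref{linear}.

Next, let $\mathcal{A}f(x)$ be the mean of $f(\exp_xv)$ over the Euclidean ball
$|v|<r$ in $T_x\M$. Liouville measure is preserved by the geodesic flow and by
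$v\mapsto-v$. Therefore $\mathcal{A}$ is self-adjoint on $L^2(\M)$, and
$\int|f-\mathcal{A}f|\le r\int|\nabla f|$. Since $\exp_x$ is injective on this
ball and has Jacobian at least one, \eqref{linear} implies
$\mathcal{A}\psi\le C2^nr^{-2}m_n$. Using \eqref{three}, we obtain
\[
\frac{m_{n+1}}8\le\int\psi(\phi-\mathcal{A}\phi)+\int\phi\,\mathcal{A}\psi
\le C2^n\left(r\sqrt A\,m_n+r^{-2}m_n^2\right).
\]
Put $y_n=Am_n\le\varepsilon_0$. If $y_n>0$, take $r=y_n^{1/3}A^{-1/2}$, which is at
most $\iota/2$ for small $\varepsilon_0$. In any case,
\[
y_{n+1}\le C2^ny_n^{4/3}.
\]
If $\varepsilon_0\le(8C)^{-3}$, induction gives $y_n\le8^{-n}\varepsilon_0$. So
$m(eA)=0$.
\end{proof}

\begin{theorem}\label{apriori}
There is a constant $C=C(\M,\kappa,\iota,\mathfrak{e})$ such that every solution
whose target satisfies \eqref{data} obeys
\[
-C\le\sec(g)\le-C^{-1},\qquad\vol(g)\le C,\qquad\inj(g)\ge\iota,\qquad
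u^*\gamma\le(1-C^{-1})g .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{volume}, $\int_0^\infty A\,m(A)\,dA/A=\int w\le C$. So
Lemma~\ref{degiorgi} applies to some $A\in[A_0,A_0e^{C/\varepsilon_0}]$, and $w$ is
bounded. Now use \eqref{pinch}, which also gives $h\ge w^{-2}g$.
\end{proof}

Higher regularity follows from a Bernstein theorem. Fix $\rho\in(0,1)$.

\begin{lemma}\label{compact}
Suppose that $\gamma_n\in\N$ satisfy $\sec(\gamma_n)\le-\kappa$ and converge in
$C^{1+\rho}$ to $\gamma\in\N$. Let $(g_n,u_n)$ be solutions with targets
$\gamma_n$. Then, modulo $\mathcal{D}$, a subsequence converges in $C^3\times C^2$
to a solution with target $\gamma$. If $\gamma_n\to\gamma$ smoothly, then the
convergence is smooth.
\end{lemma}

\begin{proof}
Theorem~\ref{apriori} applies with a uniform constant. So the metrics $g_n$ have
harmonic charts of a definite size with uniform $C^{1+\rho}$ bounds
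\cite{Petersen}, and the tensors $\Pi$ in \eqref{einstein} are uniformly elliptic.

We claim that $\Lambda_n=\max|\nabla du_n|$ is bounded. If not, multiply $g_n$ and
$\gamma_n$ by $\Lambda_n^2$, and take base points where the maximum is attained.
Along a subsequence, both metrics converge to the Euclidean metric in
$C^{1+\rho}_{\rm loc}$. The rescaled maps are locally bounded in $C^2$, so the
coefficients $\Pi^{ij}$ are uniformly Lipschitz. By Schauder estimates, the maps
subconverge in $C^2_{\rm loc}$ to a map $\mathbb{R}^3\to\mathbb{R}^3$ that is not
affine. Its graph in $\mathbb{R}^{3,3}$ is uniformly spacelike, hence complete, and
it is maximal by \eqref{einstein} and \eqref{divergence}. This contradicts
Ishihara's theorem that a complete maximal spacelike submanifold of dimension $n$
in $\mathbb{R}^{n,p}$ is an affine subspace \cite{Ishihara}.

Schauder estimates now bound $u_n$ in $C^{2+\rho}$. Then \eqref{einstein} bounds
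$\Rc(g_n)$ in $C^{1+\rho}$, and hence $g_n$ in $C^{3+\rho}$, in harmonic
coordinates. If $\gamma_n$ converges smoothly, this argument iterates. By
Cheeger--Gromov compactness, there are diffeomorphisms $\varphi_n$ such that
$(\varphi_n^*g_n,u_n\circ\varphi_n)$ subconverges in the stated sense. The limit
satisfies \eqref{einstein}, so it is smooth in its harmonic atlas. The maps
$u_n\circ\varphi_n$ are eventually homotopic to one another, and hence so are the
$\varphi_n$. After composing with the inverse of one of them, we have
$\varphi_n\in\mathcal{D}$.
\end{proof}

\section{Uniqueness at a hyperbolic metric}

Given $\kappa>0$, define $p\in(0,1)$ by $p=\kappa(1-p^2)$. If $\gamma$ has constant
curvature $-\kappa$, then
\begin{equation}\label{model}
g=(1-p^2)^{-1}\gamma,\qquad u=\mathrm{id}
\end{equation}
is a solution, with $P=pg$. To compare an arbitrary solution with this one, write
\[
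P_i=px_i,\qquad\lambda_i^2=(1-p^2)\ell_i,\qquad\text{so that}\qquad
\ell_i=\frac{1-p^2x_jx_k}{1-p^2}.
\]
On the set of $x\in(0,\infty)^3$ for which all $\ell_i\ge0$, define
\[
G_p(x)=\sum_i\left(\frac{\ell_j\ell_k}{x_i}-2\ell_i+2\sqrt{x_i}-1\right).
\]

\begin{lemma}\label{sharp}
There is a universal constant $\kappa_0\in(0,\frac12]$ with the following
properties for all $\kappa\le\kappa_0$. The function $G_p$ is nonnegative and
vanishes only at $(1,1,1)$. If $\sec(\gamma)\le-\kappa$ and
$\ent(\gamma)\le2(1+\varepsilon)\sqrt\kappa$ with $\varepsilon\ge0$, then every
solution satisfies
\[
\int G_p(x)\le7\varepsilon\vol(g).
\]
\end{lemma}

\begin{proof}
Since $p<\kappa\le\frac12$, we have $\ell_i\le\frac43$. Hence
\[
G_p\ge\sum_i\left(\frac{\ell_j\ell_k}{x_i}+2\sqrt{x_i}\right)-11 .
\]
This is positive if some $x_i\ge36$. If all $x_i\le36$ and $p$ is small, then all
$\ell_i\ge\frac12$, so it is also positive if some $x_i\le\frac1{48}$. On the
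remaining cube $[\frac1{48},36]^3$, the function $G_p$ converges in $C^2$ as
$p\to0$ to
\[
\sum_i\left(x_i^{-1}+2\sqrt{x_i}-3\right).
\]
This limit is positive except at $(1,1,1)$, where its Hessian is positive
definite. For every $p$, both $G_p$ and $dG_p$ vanish at $(1,1,1)$. The first claim
follows.

Integrating Lemma~\ref{bochner} gives
$\int\sum_i(\ell_j\ell_k/x_i-\ell_i)\le0$. Lemma~\ref{entropy} gives
\[
2\int\sum_i\sqrt{x_i}\le6(1+\varepsilon)\int\Big(\frac13\sum_i\ell_i\Big)^{1/2}
\le(1+\varepsilon)\int\sum_i(1+\ell_i).
\]
Adding these inequalities proves the second claim.
\end{proof}

Call a solution \emph{nondegenerate} if every solution of the linearization of
\eqref{step} is trivial, meaning of the form $(\mathcal{L}_Yg,du(Y))$ for a vector
field $Y$.

\begin{theorem}\label{unique}
If $\gamma$ has constant curvature $-\kappa$ with $0<\kappa\le\kappa_0$, then
\eqref{model} is the only solution modulo $\mathcal{D}$, and it is nondegenerate.
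\end{theorem}

\begin{proof}
Lemma~\ref{sharp} applies with $\varepsilon=0$ and shows that $P=pg$. So
$u^*\gamma=(1-p^2)g$. Thus $u$ is a covering map homotopic to the identity, and
$u\in\mathcal{D}$.

Consider a linearized solution at \eqref{model}. After subtracting a trivial one,
we may assume that $u$ does not vary. Then the variation $\eta$ of $g$ satisfies
$\eta=\dot h$. At a metric with $P=pg$, one computes
$\dot h=-p\,\dot{\Rc}-p^2\eta$. Therefore
\[
p\,\dot{\Rc}+(1+p^2)\eta=0 .
\]
Let $\beta=\dv-\frac12d\tr$. The linearized Bianchi identity is
$\beta(\dot{\Rc}+2p\eta)=0$, so $(1-p^2)\beta\eta=0$. It follows that $-2\dot{\Rc}$
equals the Lichnerowicz Laplacian $\Delta\eta-2p(\tr\eta)g+6p\eta$. Hence
\[
-\frac p2\Delta\eta+p^2(\tr\eta)g+(1-2p^2)\eta=0 .
\]
Pairing with $\eta$ and integrating shows that $\eta=0$.
\end{proof}

\section{Long-time existence}

We now continue the solution \eqref{model} along a path of targets. Solutions may
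become degenerate along the way, so we use a parity argument.

Give $\M$ the real-analytic structure determined by a hyperbolic metric. Let
$\gamma_s\in\N$, for $s$ in a neighborhood of $[0,1]$, be real-analytic jointly in
$s$ and the point of $\M$. Let $\mathcal{Z}$ be the space of triples $(s,g,u)$
modulo $\mathcal{D}$, where $s\in[0,1]$, $g\in\N_0$, and $(g,u)$ is a solution with
target $\gamma_s$. This space is Hausdorff because $\mathcal{D}$ acts properly on
metrics. It is compact by Lemma~\ref{compact}.

We obtain local models for $\mathcal{Z}$ by DeTurck's method. Given a point
$(\bar s,\bar g,\bar u)$, let $W^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij})$ and
define
\[
\mathcal{E}(s,g,u)=\left(\Rc-\Pi+(\tr\Pi)g-\tfrac12\mathcal{L}_Wg,\ \
\Pi^{ij}\nabla_i\nabla_ju\right).
\]
We use the exponential map and parallel transport of the hyperbolic metric to
represent $u$, and vector fields along $u$, by sections of $\bar u^*T\M$. Then
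$\mathcal{E}$ is a real-analytic map from an open subset of
$\mathbb{R}\times C^{2+\rho}$ to $C^{\rho}$. Let $D\mathcal{E}$ denote its
derivative in $(g,u)$. The principal part of $D\mathcal{E}$ is diagonal, with
entries $-\frac12g^{ij}\partial_i\partial_j$ and $\Pi^{ij}\partial_i\partial_j$. So
$D\mathcal{E}$ is Fredholm of index zero. By Schauder theory, the zeros of
$\mathcal{E}$ are smooth, and the $C^{2+\rho}$ and $C^\infty$ topologies agree on
them.

\begin{lemma}\label{chart}
The zeros of $\mathcal{E}$ near $(\bar s,\bar g,\bar u)$ with $s\in[0,1]$
parameterize a neighborhood of that point in $\mathcal{Z}$ homeomorphically. Such
a zero is a nondegenerate solution if and only if $D\mathcal{E}$ is invertible
there.
\end{lemma}

\begin{proof}
If $\mathcal{E}=0$, then $\dv\Pi=0$ by \eqref{divergence}. Applying $\beta$ to the
first component of $\mathcal{E}$ gives $\Delta W+\Rc(W)=0$. Since $\Rc<0$ near
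$\bar g$, we have $W=0$. So the zeros of $\mathcal{E}$ are exactly the solutions for
which the identity $(\M,g)\to(\M,\bar g)$ is harmonic.

Because $\bar g$ is negatively curved, a harmonic map to $(\M,\bar g)$ homotopic
to the identity is unique \cite{Hartman}, and its Jacobi operator is invertible.
By the implicit function theorem, for $g$ near $\bar g$ this map exists, depends
continuously on $g$, and is a diffeomorphism. This proves the first claim.

Linearizing the argument above shows that the kernel of $D\mathcal{E}$ consists of
the linearized solutions with $\dot W=0$. For the trivial variation given by $Y$,
the field $\dot W$ is, up to sign, the Jacobi operator applied to $Y$. So every
linearized solution is uniquely the sum of a trivial one and an element of the
kernel.
\end{proof}

The following principle is due to Dancer \cite{Dancer}; see also
\cite[Chapter~9]{BT}.

\begin{lemma}\label{even}
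Let $\mathcal{E}(s,y)$ be a real-analytic map between Banach spaces, with
$s\in\mathbb{R}$ and $D_y\mathcal{E}$ Fredholm of index zero. Let $\mathcal{G}$ be
the set of zeros at which $D_y\mathcal{E}$ is invertible. Near any zero $z$, the
set $\mathcal{G}\setminus\{z\}$ is a disjoint union of an even number of arcs ending
at $z$.
\end{lemma}

\begin{proof}
By Lyapunov--Schmidt reduction, we may assume that $\mathcal{E}$ maps
$\mathbb{R}^{1+N}$ to $\mathbb{R}^N$. Complexify, and consider the irreducible
components of the germ of $\mathcal{E}^{-1}(0)$ at $z$ on which
$\det D_y\mathcal{E}$ does not vanish identically. There are finitely many, each is
a curve, and on each the determinant vanishes at most at $z$. A component that is
not invariant under conjugation has no real point other than $z$. For an invariant
component, conjugation lifts to an antiholomorphic involution of the normalizing
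disc. Its fixed set is an arc through the center, and so contributes two arcs
ending at $z$.
\end{proof}

\begin{theorem}\label{solve}
Let $g_0$ be a metric on a closed $3$-manifold that can be joined to a hyperbolic
metric by a path of negatively curved metrics. Then for every $\tau>0$, there exist
a smooth metric $g\in\N_0$ and a harmonic map $u:(\M,h(g))\to(\M,g_0)$, homotopic to
the identity, such that
\[
g=u^*g_0+2\tau h(g).
\]
\end{theorem}

\begin{proof}
Join a metric $\gamma_0$ of constant curvature $-\kappa_0$ to
$\gamma=g_0/\sqrt{2\tau}$ by a path in $\N$. Approximate this path by a family
$\gamma_s\in\N$ that starts at $\gamma_0$ and is polynomial in $s$ with
real-analytic coefficients. We can make $\gamma_1$ as close to $\gamma$ in
$C^\infty$ as we wish, and $\N_0$ is closed in $\N$. By Lemma~\ref{compact}, it
therefore suffices to show that $\mathcal{Z}$ has a point with $s=1$.

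Suppose that it has none, and consider the closure of the set of nondegenerate
points of $\mathcal{Z}$. By Lemmas~\ref{chart} and~\ref{even} and compactness, this
closure is a finite graph whose vertices with $0<s<1$ have even degree. By
Theorem~\ref{unique} and the implicit function theorem, it has exactly one vertex
with $s=0$, and that vertex has degree one. This is impossible, because the sum of
the degrees in a finite graph is even.
\end{proof}

Since the new metric again lies in $\N_0$, the step can be repeated. It can also be
alternated with the smooth flow. Define \emph{\textsc{xcf} with $\tau$-surgery} as
follows. Run \textsc{xcf} for as long as it stays smooth and negatively curved. If
it ceases to do so at a finite time $T$, stop at some time $T'\in(T-\tau,T)$, take
one $\tau$-step, and resume the flow from the new metric at time $T'+\tau$. The
smooth flow does not leave $\N_0$, and each surgery advances time by $\tau$. So
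Theorem~\ref{solve}, Lemma~\ref{monotone}, and short-time existence \cite{Buck} give
the following.

\begin{theorem}\label{longtime}
Let $g_0\in\N_0$.
\begin{enumerate}
\item For any positive numbers $\tau_1,\tau_2,\dots$, there are smooth negatively
curved metrics $g_1,g_2,\dots$ such that each $g_n$ is obtained from $g_{n-1}$ by a
$\tau_n$-step.
\item For any $\tau>0$, there is a negatively curved \textsc{xcf} with
$\tau$-surgery on $\M$ that starts at $g_0$ and exists for all time. It has finitely
many surgeries in each bounded time interval.
\end{enumerate}
In both cases, $\int(\det P)^{1/4}d\mu$ and the lengths of all closed geodesics are
nondecreasing.
\end{theorem}

\begin{remark}
The hypothesis $g_0\in\N_0$ is used only to supply the path of targets.
Theorem~\ref{apriori} holds on all of $\N$ and does not assume that $\M$ is
hyperbolic. The Chow--Hamilton conjecture would imply that $\N=\N_0$. In dimensions
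$n\ge10$, by contrast, Farrell and Ontaneda showed that the space of negatively
curved metrics has infinitely many components whenever it is nonempty \cite{FaOn}.
\end{remark}

\section{Stability}

Knopf and Young proved that each hyperbolic metric has a $C^{2+\rho}$ neighborhood
from which \textsc{xcf} exists for all time and, after normalization, converges
exponentially fast to a hyperbolic metric \cite[Theorem~4]{KY}. Our estimates show
that two steps reach this neighborhood from much rougher data. Recall that a metric
of constant curvature $-1$ has volume entropy $2$.

\begin{theorem}\label{stable}
Let $0<\tau\le\kappa_0^2/2$ and $\iota>0$. There is
$\varepsilon=\varepsilon(\M,\tau,\iota)>0$ with the following property. Suppose that
\[
\sec(g_0)\le-1,\qquad\inj(g_0)\ge\iota,\qquad\ent(g_0)\le2+\varepsilon,
\]
and let $g_2$ be any metric obtained from $g_0$ by two $\tau$-steps. (Such metrics
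exist if $g_0\in\N_0$.) Then the \textsc{xcf} starting at $g_2$ exists for all time
and, after normalization, converges exponentially fast to a hyperbolic metric.
\end{theorem}

\begin{proof}
Suppose that $g_0^n,g_1^n,g_2^n$ are counterexamples with $\varepsilon_n\to0$.
Divide all of them by $\kappa=\sqrt{2\tau}\le\kappa_0$. Then $g_1^n$ solves
\eqref{step} with target $g_0^n$, and $g_2^n$ solves it with target $g_1^n$.

By Theorem~\ref{apriori}, the metrics $g_1^n$ have uniformly pinched negative
curvature, bounded volume, and injectivity radius bounded below. By
Lemma~\ref{sharp}, $|P(g_1^n)-pg_1^n|\to0$ in measure, and hence in every $L^q$ with
$q<\infty$. After pulling back both $g_1^n$ and $g_2^n$ by diffeomorphisms and
passing to a subsequence, $g_1^n$ converges in $C^{1+\rho}$. In harmonic
coordinates, the limit is a weak solution of $\Rc=-2pg$. So it is a smooth metric of
constant curvature $-p$.

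Since $p<\kappa_0$, Lemma~\ref{compact} and Theorem~\ref{unique} show that, modulo
diffeomorphisms, a subsequence of $g_2^n$ converges in $C^3$ to a hyperbolic metric.
This contradicts the theorem of Knopf and Young.
\end{proof}

\begin{remark}
The hypotheses allow arbitrarily bad pinching. Let $g$ have constant curvature $-1$
and $\inj(g)>\iota$. Let $d$ be the distance to a simple closed geodesic, and let
$\chi$ be a cutoff function that equals one near the geodesic and is supported in an
embedded tube. The functions $f_\sigma=\chi\sqrt{d^2+\sigma^2}$, for
$0<\sigma\le1$, are uniformly bounded and have Hessians uniformly bounded below. So
for small $\delta>0$, the metrics $e^{2\delta f_\sigma}g$ lie in $\N_0$ and have
sectional curvatures at most $-1+C\delta$. After a slight rescaling, they all
satisfy the hypotheses of Theorem~\ref{stable}, although their minimum sectional
curvature tends to $-\infty$ as $\sigma\to0$.
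\end{remark}

\end{document}
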